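\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introquestion}[introtheorem]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introproblem}[introtheorem]{Problem}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathcal A}
\newcommand{\Lang}{\mathrm L}
\renewcommand{\geq}{\geqslant}
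\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Morphic words defined by generalised polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bracket word is a finitely valued sequence given by a generalised polynomial. We prove that a recurrent word is both morphic and a bracket word if and only if it codes a rotation of finitely many circles by a quadratic irrational, with respect to arcs whose endpoints lie in the same quadratic field. An arbitrary morphic bracket word has this form outside a set of upper Banach density zero. This answers a question of Byszewski and Konieczny.

The main step is a description of the bracket words of linear complexity. We also give an algorithm which decides whether a uniformly recurrent morphic word is a bracket word.
\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

The Fibonacci word $01001010\ldots$ has two very different descriptions. It is the fixed point of the morphism $0\mapsto 01$, $1\mapsto 0$, and its $n$th letter is $\lfloor (n+2)\alpha\rfloor-\lfloor (n+1)\alpha\rfloor$, where $\alpha=(3-\sqrt5)/2$. Descriptions of the first kind lead to morphic words. Those of the second kind lead to generalised polynomials, whose distribution is governed by rotations on nilmanifolds \cite{BL07}. Adamczewski and Konieczny \cite{AK23} call the finitely valued generalised polynomials bracket words.

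Byszewski and Konieczny \cite{BK20} began to compare the two classes by studying morphisms of constant length. Their work, completed by Konieczny \cite{Kon22}, shows that an automatic bracket word is eventually periodic. The Fibonacci word shows that this fails for general morphisms, and they asked what takes its place.

\begin{introproblem}\cite{BK20}\label{prob}
Which morphic words are bracket words? In particular, is every such word with real letters a linear combination of morphic Sturmian words and an eventually periodic sequence?
\end{introproblem}

We answer the first question exactly for recurrent words, and up to a set of density zero for all words. The answer to the second question is negative. For recurrent words it becomes positive once linear combinations are replaced by arbitrary functions.

A \emph{generalised polynomial} is a function $\Z\to\R$ built from real polynomials by sums, products and the integer part. Let $\N=\{0,1,2,\ldots\}$. A word $x\in\A^{\N}$ over a finite alphabet $\A$ is a \emph{bracket word} if $x_n=c(g(n))$, where $g$ is a generalised polynomial with $g(\N)$ finite and $c\colon g(\N)\to\A$ is any map. It is \emph{morphic} if it is the image under a letter-to-letter map of a word $\lim_k\sigma^k(a)$, for some morphism $\sigma$. We call a subset of $\N$ \emph{negligible} if it has upper Banach density zero.

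Let $\T=\R/\Z$. We say that $x$ is a \emph{rotation word} if
\[
x_n=F(n\alpha \bmod 1,\ n\bmod q),\qquad n\in\N,
\]
where $\alpha$ is irrational, $q\geq1$, and $F\colon\T\times\Z/q\Z\to\A$ is a right-continuous step function on each of the $q$ circles. It is a \emph{quadratic rotation word} if one can take $\alpha$ quadratic and all the discontinuities in $\Q(\alpha)/\Z$. Periodic words are quadratic rotation words.

\begin{introtheorem}\label{thm:main}
Every morphic bracket word agrees with a quadratic rotation word outside a negligible set. For a recurrent word $x$ the following are equivalent:
\begin{enumerate}
\item $x$ is morphic and is a bracket word;
\item $x$ is a quadratic rotation word;
\item there are $q\geq1$, a quadratic irrational $\alpha$ and $\beta_1,\dots,\beta_m\in\Q(\alpha)$ such that $x_n$ is a function of $n\bmod q$ and of the numbers $\lfloor(n+1)\alpha+\beta_i\rfloor-\lfloor n\alpha+\beta_i\rfloor$, $1\leq i\leq m$.
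\end{enumerate}
\end{introtheorem}

\begin{introexample}\label{ex:half}
Let $x_n=\lfloor2n\sqrt2\rfloor-2\lfloor n\sqrt2\rfloor$, so that $x_n=1$ exactly when $n\sqrt2 \bmod 1$ lies in $[1/2,1)$. By Theorem \ref{thm:main}, $x$ is a morphic bracket word. The partial sums of a linear combination of Sturmian words and an eventually periodic sequence have the form $cN+O(1)$. By Kesten's theorem \cite{Kes66}, the number of visits of $n\alpha$ to an arc has this form only if the length of the arc lies in $\Z+\Z\alpha$. So $x$ is not such a linear combination.
\end{introexample}

Theorem \ref{thm:main} is known for some words that are given in advance as codings of a circle rotation. Berth\'e, Holton and Zamboni \cite{BHZ06} treated Sturmian words, and Adamczewski \cite{Ada02} treated codings by two arcs. The renormalisation behind such results goes back to Rauzy and to Boshernitzan and Carroll \cite{BC97}, and we use it too. The difficulty in Problem \ref{prob} is that a formula with nested brackets may define a word through an arbitrary semialgebraic partition of a nilmanifold of any dimension. We remove this difficulty with the following theorem.

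\begin{introtheorem}\label{thm:linear}
Let $x$ be a bracket word with $O(n)$ factors of length $n$. Then $x$ agrees with a rotation word outside a negligible set. If $x$ is recurrent, then $x$ is a rotation word.
\end{introtheorem}

Conversely, every rotation word is a recurrent bracket word of linear complexity. Adamczewski and Konieczny \cite{AK23} proved a polynomial upper bound for the complexity of bracket words, and the exact order is known for certain polytopal partitions of tori, see for instance \cite{Jul10}. To prove Theorem \ref{thm:linear} we first pass to a torus, using the spectral obstruction of Host, Kra and Maass \cite{HKM14}. We then show that in dimension at least two the boundary of a semialgebraic partition produces uncountably many asymptotic pairs.

Theorem \ref{thm:main} does not say how to recognise a bracket word from a morphism that generates it. For a uniformly recurrent word this can be done with return words. Let $D_w(x)$ be the derived word of $x$ with respect to a prefix $w$, and let $\Theta_{x,w}$ be the morphism which sends its letters to the corresponding return words (the definitions are recalled in Section \ref{sec:proof}). A \emph{return presentation} of $x$ consists of a nonempty prefix $w$ of $x$ and a nonempty prefix $v$ of $u=D_w(x)$ such that $D_v(u)=u$. With $\Theta=\Theta_{x,w}$ and $\tau=\Theta_{u,v}$ we then have $x=\Theta(u)$ and $u=\tau(u)$. Every uniformly recurrent morphic word has a return presentation. We write $s^*$ for the conjugate of an element $s$ of a quadratic field.

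\begin{introtheorem}\label{thm:decide}
Let $x$ be a nonperiodic uniformly recurrent morphic word with a return presentation as above. Let $M$ be the incidence matrix of $\tau$ and $\lambda$ its Perron eigenvalue. Choose $k\geq0$ such that $M^k$ and $M^{k+1}$ have the same rank, and let $h$ be the row vector with entries $h_i=|\Theta\tau^k(i)|$. Put $h'=hM$, $t=h'-\lambda h$ and
\[
\delta_i=\operatorname{diam}\{t_{u_0}+\dots+t_{u_{n-1}} : n\geq0,\ u_n=i\}.
\]
Then $x$ is a bracket word if and only if both of the following hold:
\begin{enumerate}
\item $\lambda$ is a quadratic unit and $h(M-\lambda)(M-\lambda^*)=0$;
\item $\sum_i h_i\delta_i=\gcd_{i,j}(h_ih'_j-h_jh'_i)$.
\end{enumerate}
It is decidable whether a given uniformly recurrent morphic word is a bracket word.
\end{introtheorem}

The negligible set in Theorem \ref{thm:main} cannot be dispensed with, since the indicator word of the Fibonacci numbers is morphic and is a bracket word \cite{BK18}. We do not determine which negligible sets occur, and so the following part of Problem \ref{prob} is not settled here. It is closely tied to the question of which linear recurrences have a generalised polynomial set of values \cite{BK23}.

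\begin{introquestion}
For which negligible sets is the indicator word a morphic bracket word?
\end{introquestion}

\section{Examples and corollaries}

We begin with two obstructions that can be checked without computing return words.

\begin{corollary}\label{cor:freq}
The frequencies of all factors of a morphic bracket word lie in a single quadratic field.
\end{corollary}

\begin{proof}
A negligible set does not affect frequencies. In a quadratic rotation word, $q$ times the frequency of a factor is the total length of finitely many arcs with endpoints in $\Q(\alpha)/\Z$.
\end{proof}

\begin{example}
The Tribonacci word, the fixed point of $1\mapsto12$, $2\mapsto13$, $3\mapsto1$, codes a rotation of $\T^2$ \cite{Rau82}. Its letter frequencies are cubic irrationals, so it is not a bracket word.
\end{example}

An Arnoux--Rauzy word on $d$ letters is recurrent and has $(d-1)n+1$ factors of length $n$, one of which can be followed by all $d$ letters. It need not be morphic.

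\begin{corollary}
No Arnoux--Rauzy word on three or more letters is a bracket word.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:linear} it would be a nonperiodic rotation word. By Lemma \ref{lem:rotation} below, a long factor of such a word corresponds to a short arc. A short arc contains at most one discontinuity, so the factor can be followed by at most two letters.
\end{proof}

The next two examples illustrate Theorem \ref{thm:decide}. The second shows that no criterion can depend on the incidence matrix and the lengths alone.

\begin{example}
Write the Fibonacci word as the fixed point $x$ of $\tau\colon1\mapsto12$, $2\mapsto1$, and let $\phi=(1+\sqrt5)/2$. Taking $w=v=1$ gives $u=x$ and $\Theta=\tau$. With $k=0$ we have $h=(2,1)$, $h'=(3,2)$ and $t=(-\phi^{-3},\phi^{-2})$, and condition (i) holds. The equations \eqref{eq:hull} of Section \ref{sec:decide} show that the two sets defining $\delta_1$ and $\delta_2$ have closed convex hulls $[-\phi^{-4},\phi^{-3}]$ and $[-\phi^{-2},-\phi^{-4}]$. Condition (ii) becomes the identity $2\phi^{-2}+\phi^{-3}=1$.
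\end{example}

\begin{example}
Let $x$ be the fixed point of
\[
\tau\colon\quad 1\mapsto11122,\qquad 2\mapsto1112122.
\]
The factor $111$ occurs only at the start of the blocks $\tau(i)$, so $w=v=111$ gives $u=x$ and $\Theta=\tau$. Here $\lambda=3+2\sqrt2$ and condition (i) holds. With $k=0$ we have $h=(5,7)$, $h'=(29,41)$ and $t=(14-10\sqrt2,\ 20-14\sqrt2)$. The prefix $11122$ shows that $\delta_1\geq2|t_1|$ and $\delta_2\geq|t_2|$. Hence
\[
5\delta_1+7\delta_2\geq2\sqrt2>2=5\cdot41-7\cdot29,
\]
and $x$ is not a bracket word. The morphism $1\mapsto11212$, $2\mapsto1121212$ has the same incidence matrix, and its fixed point is Sturmian and hence a bracket word.
\end{example}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:linear}}\label{sec:proof}

We first collect the facts that we need about morphic words, rotation words and bracket words.

\subsection*{Words and morphisms}
We write $\Lang(x)$ for the set of factors of $x$, $|w|$ for the length of a finite word, and $T$ for the shift. A word is \emph{recurrent} if each of its factors occurs infinitely often, and \emph{uniformly recurrent} if each occurs with bounded gaps. A factor is \emph{right special} if it can be followed by two different letters. The $(i,j)$ entry of the incidence matrix of a morphism $\sigma$ is the number of occurrences of $i$ in $\sigma(j)$. The morphism is \emph{growing} if $|\sigma^k(a)|\to\infty$ for every letter $a$.

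\begin{lemma}\label{lem:morphic}
The orbit closure of a morphic word $x$ contains a uniformly recurrent morphic word $y$ such that either $y$ is periodic, or $y=\lim_kT^{N_k}x$ for a sequence of nonnegative integers $(N_k)$ which satisfies a linear recurrence with integer coefficients.
\end{lemma}

\begin{proof}
We may assume that the morphism generating $x$ is nonerasing \cite[Ch.~7]{AS03}. By a dichotomy of Pansiot (\cite{Pan84}, see also \cite[Sec.~4.7]{CN10}), either $x$ contains all powers of some nonempty word, or $x=\eta(b)$ with $\eta$ a nonerasing morphism and $b$ a fixed point of a growing morphism $\sigma$. In the first case there is a periodic $y$.

In the second case, let $C$ be minimal among the nonempty sets of letters of $b$ that are invariant under some power of $\sigma$, and replace $\sigma$ by that power. All powers of $\sigma$ are irreducible on $C$, so $\sigma$ is primitive on $C$. After passing to a further power, $\sigma(c)$ begins with $c$ for some $c\in C$. The word $y=\eta(\lim_k\sigma^k(c))$ is uniformly recurrent and morphic. Let $pc$ be a prefix of $b$ and put $N_k=|\eta\sigma^k(p)|$. Then $T^{N_k}x$ begins with $\eta\sigma^k(c)$, and $(N_k)$ satisfies a linear recurrence by the Cayley--Hamilton theorem.
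\end{proof}

\subsection*{Return words}
Let $x$ be uniformly recurrent and let $w$ be a nonempty prefix. Cut $x$ at the beginning of each occurrence of $w$. The finitely many pieces that appear are the \emph{return words} $r_1,\dots,r_d$, numbered in order of first appearance. Put $\Theta_{x,w}(i)=r_i$. The \emph{derived word} $D_w(x)$ is the sequence of the numbers of the successive pieces, so that $x=\Theta_{x,w}(D_w(x))$.

\begin{theorem}[Durand \cite{Dur98,Dur13}]\label{thm:durand}
For a uniformly recurrent word $x$ the following are equivalent: $x$ is morphic; $x$ is a letter-to-letter image of a fixed point of a primitive morphism; the set of derived words $D_w(x)$ is finite. In this case $x$ has $O(n)$ factors of length $n$.
\end{theorem}

\subsection*{Rotation words}
Put $K=\T\times\Z/q\Z$ and $\theta=(\alpha,1)$, so that a rotation word is $x_n=F(n\theta)$. Every orbit of $\xi\mapsto\xi+\theta$ is equidistributed in $K$. Let $\Delta\subset K$ be the finite set of discontinuities of $F$, and let $F^-$ be the left-continuous version of $F$. The \emph{coding} of $\xi\in K$ is $(F(\xi+n\theta))_{n\geq0}$, and $[w]$ is the set of points whose coding begins with $w$. We call $F$ \emph{reduced} if it is not invariant under any nonzero translation of $K$.

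\begin{lemma}\label{lem:rotation}
Let $x$ be a rotation word.
\begin{enumerate}
\item The word $x$ is a uniformly recurrent bracket word. Every word in its orbit closure is $(F(\xi+n\theta))_n$ or $(F^-(\xi+n\theta))_n$ for some $\xi\in K$, and is again a rotation word.
\item If $x$ is nonperiodic, then it has a presentation with $F$ reduced. If $x$ is a quadratic rotation word, this presentation can be chosen quadratic.
\item If $F$ is reduced, then distinct points have distinct codings. For all long $w\in\Lang(x)$ the set $[w]$ is a half-open arc, whose length tends to $0$ uniformly as $|w|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a<b\leq a+1$, the function $\lfloor n\alpha-a\rfloor-\lfloor n\alpha-b\rfloor$ is the indicator of $n\alpha\in[a,b)+\Z$. Residue classes are detected in the same way, so $x$ is a bracket word. Each nonempty $[w]$ is a finite union of half-open arcs, which gives uniform recurrence. Every sequence in $K$ has a subsequence converging monotonically to some $\xi$, which gives the description of the orbit closure. The second form is a rotation word with angle $-\alpha$.

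(ii) The translations preserving $F$ permute the nonempty set $\Delta$, so they form a finite group $H$. The quotient $K/H$ is a one-dimensional compact abelian Lie group in which the multiples of $\theta$ are dense. We may therefore identify it with $\T\times\Z/q'\Z$ in such a way that $\theta$ has second coordinate $1$. The first coordinate of the quotient map is $(s,j)\mapsto ms+lj/q$ for some integers $m\neq0$ and $l$, and we may take $m>0$. Then $F$ descends to a reduced right-continuous step function, and the quadratic property is preserved.

(iii) Suppose that $\xi_k\to\xi$ and $\xi_k'\to\xi'$, and that the codings of $\xi_k$ and $\xi'_k$ share their first $k$ letters. An orbit meets $\Delta$ only finitely often, so $F(\xi+n\theta)=F(\xi'+n\theta)$ for all large $n$. By density and right-continuity, $F$ is invariant under $\xi'-\xi$, so $\xi=\xi'$. Hence the diameter of $[w]$ tends to $0$ uniformly, and codings separate points.

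Suppose that this diameter is less than $1/4$ and less than the distance between any two points of $\Delta$. If $\xi<\xi'$ lie in $[w]$ and $0\leq n<|w|$, then the short arc $(\xi,\xi']+n\theta$ contains at most one discontinuity. Since $F$ has equal values at its ends, it contains none. Thus $[\xi,\xi']\subset[w]$.
\end{proof}

Let $x_n=F(n\theta)$ with $F$ reduced, and let $w$ be a long prefix of $x$ with return words $r_1,\dots,r_d$. We identify the short arc $[w]\subset\T\times\{0\}$ with a real interval $I_w$ containing $0$. It is the disjoint union of the intervals $[r_iw]$. The first return map $S_w$ is a bijection of $I_w$, and acts on $[r_iw]$ as the translation by a number
\begin{equation}\label{eq:transl}
t_i(w)\in|r_i|\alpha+\Z.
\end{equation}
The itinerary of $0$ under $S_w$, with respect to these intervals, is $D_w(x)$. By equidistribution, the length of $[r_iw]$ divided by the length of $I_w$ is the frequency of $i$ in $D_w(x)$. Put $G=\Z+q\alpha\Z$. Then
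\begin{equation}\label{eq:orbit}
\{S_w^n(s):n\in\Z\}=(s+G)\cap I_w,\qquad s\in I_w.
\end{equation}
Since $G$ is dense, it is generated by $G\cap I_w$, and hence also by the numbers $t_i(w)$.

\subsection*{Bracket words and nilsystems}
A \emph{nilsystem} $(X,m,R)$ is a translation $R$ of a compact nilmanifold $X$ with its Haar measure $m$. An ergodic nilsystem is minimal and uniquely ergodic. Mal'cev coordinates identify each component of $X$ with a half-open cube. They are a homeomorphism on the open cube and carry $m$ to a multiple of Lebesgue measure. A map on $X$ is \emph{piecewise polynomial} if each cube can be split into finitely many semialgebraic sets on which the map is polynomial. For the basic properties of semialgebraic sets see \cite{BCR98}.

\begin{theorem}[Bergelson and Leibman {\cite[Thm.~A]{BL07}}]\label{thm:BL}
Let $g\colon\Z\to\R^l$ be a bounded map whose coordinates are generalised polynomials. There are an ergodic nilsystem $(X,m,R)$, a point $o\in X$ and a piecewise polynomial map $f\colon X\to\R^l$ such that $g(n)=f(R^no)$ for all $n$.
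\end{theorem}

\begin{theorem}[Byszewski and Konieczny \cite{BK18}]\label{thm:BK}
If a generalised polynomial vanishes outside a subset of $\Z$ of density zero, then the set on which it does not vanish contains no translate of an IP set.
\end{theorem}

\begin{lemma}\label{lem:bracket}
Let $x$ be a bracket word. Then $x_n=f(R^no)$, where $(X,m,R)$ is an ergodic nilsystem and $f$ is locally constant, with values in $\A$, on an open set of full measure. Every finite word has a frequency in $x$, and a word of positive frequency occurs with bounded gaps. If $x$ is recurrent, then all its factors have positive frequency.
\end{lemma}

\begin{proof}
Identify $\A$ with a subset of $[0,1)$. By Lagrange interpolation and taking the fractional part, $x$ is the restriction to $\N$ of a bounded generalised polynomial $g$. Apply Theorem \ref{thm:BL}. The forward orbit of $o$ is dense, so on each component of the interior of each piece the polynomial defining $f$ is a constant in $\A$. This proves the first assertion. The second follows from unique ergodicity and minimality.

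For a finite word $w$, a suitable polynomial in $g(n),\dots,g(n+|w|-1)$ agrees on $\N$ with the indicator of the occurrences of $w$. If $w$ has frequency zero, this generalised polynomial vanishes whenever $R^no$ lies in a certain open set of full measure, and hence outside a subset of $\Z$ of density zero. The occurrences of a factor of a recurrent word contain a translate of an IP set, so Theorem \ref{thm:BK} gives the last assertion.
\end{proof}

We write $\Lang_+(x)$ for the set of words of positive frequency in a bracket word $x$. By Lemma \ref{lem:bracket}, it is the language of a minimal subshift. We shall also use the following known facts.
\begin{enumerate}[label={\normalfont(N\arabic*)}]
\item The eigenfunctions of an ergodic nilsystem are continuous, and each of its measure-theoretic factors is isomorphic to a nilsystem \cite[Ch.~11 and~13]{HK18}.
\item An ergodic nilsystem which is not a rotation of a compact abelian Lie group has a Lebesgue component of infinite multiplicity in its spectrum \cite{HKM14}.
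\item A minimal subshift with $O(n)$ words of length $n$ has finite rank, and so finite spectral multiplicity, for each ergodic measure \cite{Fer96}.
\end{enumerate}

\subsection*{Bracket words of linear complexity}
The next proposition is the core of the paper.

\begin{proposition}\label{prop:linear}
Let $x$ be a bracket word such that $\Lang_+(x)$ has $O(n)$ words of length $n$. Then $x$ agrees with a rotation word $\tilde x$ outside a negligible set, and $\Lang(\tilde x)=\Lang_+(x)$. If $x$ is recurrent, then $x$ is a rotation word.
\end{proposition}

\begin{proof}
\emph{Step 1: passing to a torus.} Take $(X,m,R)$, $o$ and $f$ from Lemma \ref{lem:bracket}. Let $q$ be the number of components of $X$, and let $X_0$ be the component of $o$. Then $(X_0,R^q)$ is an ergodic nilsystem. Put
\[
f'=(f,f\circ R,\dots,f\circ R^{q-1}),\qquad x'_n=f'(R^{qn}o)=(x_{qn},\dots,x_{qn+q-1}).
\]
The map $f'$ is locally constant on an open subset of $X_0$ of full measure. The word $x'$ is a bracket word, and $\Lang_+(x')$ has $O(n)$ words of length $n$. The factor of $(X_0,R^q)$ generated by $f'$ is an ergodic measure on the minimal subshift with language $\Lang_+(x')$. By (N1)--(N3), it is a rotation of a compact abelian Lie group, and the factor map $\pi$ can be taken continuous. As $X_0$ is connected, the group is a torus $\T^r$.

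We normalise $\pi(o)=0$, so that $\pi(R^{qn}o)=n\alpha \bmod\Z^r$ for some $\alpha\in\R^r$ whose multiples are dense in $\T^r$. We have $f'=\Phi\circ\pi$ almost everywhere for some measurable $\Phi\colon\T^r\to\A^q$. Since $\Phi$ generates the factor,
\begin{equation}\label{eq:nosym}
\Phi(\,\cdot+\zeta)=\Phi\ \text{almost everywhere only if }\zeta=0\text{ in }\T^r.
\end{equation}

\emph{Step 2: the partition of the torus is semialgebraic.} Consider the sequence
\[
n\mapsto(\{n\alpha_1\},\dots,\{n\alpha_r\},x'_n).
\]
By unique ergodicity, its limiting distribution is the law of $(\zeta,\Phi(\zeta))$ with $\zeta$ uniform in $[0,1]^r$. Its coordinates are bounded generalised polynomials. By a second application of Theorem \ref{thm:BL}, the same distribution is a positive combination of finitely many images of Lebesgue measure on connected open semialgebraic sets $O$ under polynomial maps.

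On each $O$ the last component of the map takes values in $\A^q$, so it is a constant $a$. The first $r$ components form a map $P_O$ which sends Lebesgue measure to an absolutely continuous measure. By Sard's theorem, the open semialgebraic set $O'\subset O$ on which $P_O$ is a submersion has full measure in $O$. The image measure is then equivalent to Lebesgue measure on the open semialgebraic set $P_O(O')$. Let $U_a\subset(0,1)^r$ be the union of the sets $P_O(O')$ belonging to the constant $a$. Then $\Phi^{-1}(a)=U_a$ up to a null set. Consequently the $U_a$ are disjoint, and their union $U$ has full measure. We regard them also as subsets of $\T^r$, and we take $\Phi=a$ everywhere on $U_a$.

The equality $f'=\Phi\circ\pi$ now holds on an open set of full measure. By unique ergodicity,
\begin{equation}\label{eq:agree}
x'_n=\Phi(n\alpha)\quad\text{for all $n$ outside a negligible set.}
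\end{equation}

\emph{Step 3: most boundary points meet the boundary only finitely often.} Suppose, for a contradiction, that $r\geq2$. The set $D=[0,1]^r\setminus U$ is semialgebraic with empty interior, so a nonzero polynomial $P$ vanishes on it. Let $B\subset D$ be the set of points of the open cube which lie in the closures of two different sets $U_a$. By \eqref{eq:nosym}, at least two of the $U_a$ are nonempty, so $B$ disconnects the open cube. Hence the semialgebraic set $B$ has dimension $r-1$, and contains a connected real-analytic manifold $H$ of that dimension. Some irreducible factor $Q$ of $P$ vanishes on $H$. The common zeros of two coprime polynomials have dimension at most $r-2$, so $Q$ divides every polynomial vanishing on $H$.

Let $\Gamma=\Z\alpha+\Z^r$, a dense subgroup of $\R^r$ of rank $r+1$, and put
\[
\Gamma_H=\{\gamma\in\Gamma: P(\,\cdot+\gamma)\text{ vanishes on }H\},\qquad
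W=\{\omega\in\R^r:Q(\,\cdot+\omega)=Q\}.
\]
A polynomial invariant under $\omega$ is invariant under $\R\omega$, so $W$ is a proper linear subspace. If $\gamma\in\Gamma_H$, then $Q(\,\cdot-\gamma)$ is an irreducible factor of $P$. Two proportional translates of $Q$ are equal, as they have the same terms of top degree. Hence $\Gamma_H$ lies in finitely many cosets of $\Gamma\cap W$.

We claim that $\Gamma\cap W$ is discrete. Let $W'$ be its linear span and let $e=\dim W'<r$. The image of $\Gamma$ in $\R^r/W'$ is dense, so it has rank at least $r-e+1$. Therefore $\Gamma\cap W=\Gamma\cap W'$ has rank at most $e$. Since it spans $W'$, it is a lattice in $W'$. It follows that every bounded subset of $\Gamma_H$ is finite.

For $\gamma\in\Gamma\setminus\Gamma_H$, the zeros of $P(\,\cdot+\gamma)$ form a null subset of $H$. Removing these countably many sets leaves an uncountable set $H'\subset H$. If $\zeta\in H'$ and $\zeta+n\alpha\notin U$ in $\T^r$, then $\zeta+\gamma\in D$ for some $\gamma\in n\alpha+\Z^r$, and so $\gamma\in\Gamma_H\cap[-1,1]^r$. We conclude that
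\begin{equation}\label{eq:finite}
\text{for each $\zeta\in H'$, we have $\zeta+n\alpha\in U$ for all but finitely many $n\in\Z$.}
\end{equation}

\emph{Step 4: counting right special words.} Let $Z$ be the dense set of points of $\T^r$ whose whole orbit lies in $U$. Since the $U_a$ are open, all factors of the two-sided $\Phi$-coding of a point of $Z$ belong to $\Lang_+(x')$. Fix $\zeta\in H'$ lying in the closures of $U_a$ and $U_b$, where $a\neq b$. Approach $\zeta$ from $Z\cap U_a$ and from $Z\cap U_b$, and pass to limits of the codings. We obtain two-sided words $y$ and $y'$ with factors in $\Lang_+(x')$ such that $y_0\neq y'_0$, while
\[
y_n=y'_n=\Phi(\zeta+n\alpha)\quad\text{whenever }\zeta+n\alpha\in U.
\]
By \eqref{eq:finite}, there is a least $n$ with $y_n\neq y'_n$. Every finite suffix of the left-infinite word $\ell(\zeta)=\cdots y_{n-2}y_{n-1}$ is right special in $\Lang_+(x')$.

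If $\ell(\zeta)=\ell(\zeta')$, then for some $j$ we have $\Phi(\zeta-n\alpha)=\Phi(\zeta'+j\alpha-n\alpha)$ for all large $n$. Backward orbits are dense and $\Phi$ is locally constant on $U$, so \eqref{eq:nosym} gives $\zeta=\zeta'+j\alpha$ in $\T^r$. Hence there are uncountably many words $\ell(\zeta)$, and the number of right special words of length $n$ tends to infinity. If $p(n)$ counts the words of length $n$ in $\Lang_+(x')$, then $p(n+1)-p(n)\to\infty$. This contradicts $p(n)=O(n)$.

\emph{Step 5: conclusion.} We have shown that $r\leq1$. If $r=0$, then by \eqref{eq:agree} the word $x$ is periodic outside a negligible set. If $r=1$, each $U_a$ is a finite union of intervals, and we may take $\Phi=(\Phi_0,\dots,\Phi_{q-1})$ to be a right-continuous step function. By \eqref{eq:agree}, $x$ agrees outside a negligible set with the rotation word $\tilde x$ that has angle $\alpha/q$ and $F(s,j)=\Phi_j(s-j\alpha/q)$ for $0\leq j<q$. In both cases $\tilde x$ is uniformly recurrent, so $\Lang(\tilde x)=\Lang_+(x)$.

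If $x$ is recurrent, then $\Lang(x)=\Lang(\tilde x)$ by Lemma \ref{lem:bracket}. So $x$ lies in the orbit closure of $\tilde x$, and is a rotation word by Lemma \ref{lem:rotation}.
\end{proof}

Theorem \ref{thm:linear} is a special case of Proposition \ref{prop:linear}.

\subsection*{A sufficient condition}
The following argument is a version of that of Boshernitzan and Carroll \cite{BC97}.

\begin{proposition}\label{prop:suff}
Every quadratic rotation word is morphic.
\end{proposition}

\begin{proof}
We may assume that $x$ is nonperiodic and $F$ is reduced. Let $\Lambda\subset\Q(\alpha)$ be the group generated by $1$, $\alpha$ and real lifts of the first coordinates of the points of $\Delta$. The map $s\mapsto(s,s^*)$ sends $\Lambda$ onto a lattice in $\R^2$, and $|ss^*|\gg1$ for nonzero $s\in\Lambda$. There is a unit $\varepsilon>1$ with $\varepsilon\Lambda=\Lambda$. Since $q\alpha$ is badly approximable, there is a constant $C$ such that any $\lceil C/\ell\rceil$ consecutive points of an orbit meet every open arc of length $\ell$ in $K$.

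Let $w$ be a long prefix of $x$, of length $n$. For $\beta\in\Delta$ the points $\beta-i\theta$ with $0\leq i<n$ avoid the interior of $I_w$, so $|I_w|\ll1/n$. The endpoints of $I_w$ are among these points, so they lie in $\Lambda$ and have conjugates of size $O(n)$. Hence $|I_w|\gg1/n$, and all return words to $w$ have length $O(n)$. It follows that the endpoints of the intervals $[r_iw]$, and the translations $t_i(w)$, are elements of $\Lambda$ of size $O(1/n)$ with conjugates of size $O(n)$.

Multiply these numbers by a power of $\varepsilon$ that is comparable to $n$. They and their conjugates become bounded, so they lie in a finite set independent of $w$. Thus, up to a dilation fixing $0$, there are finitely many possibilities for $S_w$ together with its partition. So $x$ has finitely many derived words, and Theorem \ref{thm:durand} applies.
\end{proof}

\subsection*{A necessary condition}
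For the converse we compare the return maps of two prefixes with the same derived word.

\begin{proposition}\label{prop:nec}
Suppose that $F$ is reduced and that $x=(F(n\theta))_n$ is morphic.
\begin{enumerate}
\item Every infinite set of prefixes of $x$ contains arbitrarily long $w$ and $w'$ such that, for some $0<\rho<1$, the map $s\mapsto\rho s$ conjugates $S_w$ to $S_{w'}$ and matches their numbered partitions. The number $\rho$ is a quadratic unit and $\Q(\rho)=\Q(\alpha)$.
\item The first coordinates of the points of $\Delta$ lie in $\Q(\alpha)/\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) To a long prefix $w$ attach its derived word, the order of the intervals $[r_iw]$ in $I_w$, and the order of their images under $S_w$. By Theorem \ref{thm:durand} there are finitely many possibilities. Choose $w$ and $w'$ with the same data and with $\rho=|I_{w'}|/|I_w|<1$. The relative lengths of the intervals are the letter frequencies of the derived word. So the increasing affine bijection $A\colon I_w\to I_{w'}$ matches the partitions and conjugates $S_w$ to $S_{w'}$. The points $A(0)$ and $0$ have the same itinerary under $S_{w'}$, and hence the same coding. By Lemma \ref{lem:rotation}, $A(0)=0$, that is, $A(s)=\rho s$.

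By \eqref{eq:orbit} we have $\rho(G\cap I_w)=G\cap I_{w'}$, and so $\rho G=G$. Thus $\rho$ is an eigenvalue of a matrix in $\mathrm{GL}_2(\Z)$. As $0<\rho<1$, it is a quadratic unit. Since $\rho\in G$, we get $\Q(\rho)=\Q(\alpha)$.

(ii) Let $E=\{s\in\R:(s\bmod 1,0)\in\Delta+\Z\theta\}$, a finite union of cosets of $G$. A point $s$ in the interior of $I_w$ belongs to $E$ if and only if the two-sided coding is discontinuous at $s$. On $I_w$, the two-sided coding and the two-sided itinerary under $S_w$ are continuous functions of each other. The same holds for $w'$, so $A$ maps the points of $E$ in the interior of $I_w$ into $E$. Every coset of $G$ meets this interior. Hence multiplication by $\rho$, which is an automorphism of $\R/G$, permutes the finite set $E/G$. For some $j\geq1$ we then have $(\rho^j-1)E\subset G$, and so $E\subset\Q(\alpha)$. Every orbit in $K$ meets $\T\times\{0\}$, and the claim follows.
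\end{proof}

For a word that is not recurrent we also have to locate the starting point of the orbit.

\begin{lemma}\label{lem:lrs}
Let $(N_k)$ be a sequence of integers which satisfies a linear recurrence with integer coefficients, and let $\alpha$ be irrational. If $N_k\alpha\to s$ in $\T$, then $s\in(\Q+\Q\alpha)/\Z$.
\end{lemma}

\begin{proof}
Write the polynomial of the recurrence as $(Y-1)^e\sum_jc_jY^j$, with $c_j\in\Z$ and $c=\sum_jc_j\neq0$. Then $N'_k=\sum_jc_jN_{k+j}$ is a polynomial in $k$ with rational coefficients, and $N'_k\alpha\to cs$ in $\T$. By Weyl's equidistribution theorem, $N'_k$ is constant. So $cs$ is an integer multiple of $\alpha$ in $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be a morphic bracket word, and take $y$ from Lemma \ref{lem:morphic}. Each word of $\Lang_+(x)$ occurs in $x$ with bounded gaps, so $\Lang_+(x)\subset\Lang(y)$. By Theorem \ref{thm:durand} and Proposition \ref{prop:linear}, $x$ agrees with a rotation word $\tilde x$ outside a negligible set, and $\Lang(\tilde x)\subset\Lang(y)$. Since $y$ is uniformly recurrent, the two languages are equal. If $y$ is periodic, then so is $\tilde x$, and the first assertion holds.

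Otherwise write $\tilde x_n=F(n\theta)$ with $F$ reduced. By Lemma \ref{lem:rotation}, $y$ is the coding of a point $\xi$ by $F$ or by $F^-$. In the second case we replace $\alpha$ by $-\alpha$ and $F$ by $(s,j)\mapsto F^-(-s,j)$, which changes only finitely many letters of $\tilde x$. So we may assume that $y_n=F(\xi+n\theta)$. Proposition \ref{prop:nec}, applied to $y$, shows that $\alpha$ is quadratic and that the points of $\Delta-\xi$ have first coordinates in $\Q(\alpha)/\Z$.

It remains to prove the same for $\xi$. We have $T^{N_k}x\to y$ with $(N_k)$ as in Lemma \ref{lem:morphic}. Let $\xi'$ be a limit point of $(N_k\theta)$. Since the exceptional set is negligible, the equality $x_{N_k+n}=F(N_k\theta+n\theta)$ holds for all but $o(L)$ values of $n<L$, uniformly in $k$. Letting $k\to\infty$ along a subsequence, we find that $F(\xi+n\theta)=F(\xi'+n\theta)$ for a set of $n$ of density one. By equidistribution and right-continuity, $F$ is invariant under $\xi'-\xi$, so $\xi'=\xi$. Thus $N_k\theta\to\xi$, and Lemma \ref{lem:lrs} shows that $\tilde x$ is a quadratic rotation word.

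If moreover $x$ is recurrent, then $x$ is itself a rotation word by Proposition \ref{prop:linear}. It is periodic or has a reduced presentation, so it is quadratic by Proposition \ref{prop:nec}. Hence (i) implies (ii). The converse follows from Proposition \ref{prop:suff} and Lemma \ref{lem:rotation}.

Finally, $\lfloor(n+1)\alpha+\beta\rfloor-\lfloor n\alpha+\beta\rfloor$ records whether $n\alpha$ lies in the arc $[-\beta-\{\alpha\},-\beta)$, so (iii) implies (ii). Conversely, every sufficiently short half-open arc with endpoints in $\Q(\alpha)/\Z$ is the intersection of two such arcs, or of the complements of two such arcs, with $\beta\in\Q(\alpha)$. So (ii) implies (iii).
\end{proof}

\section{Recognising bracket words}\label{sec:decide}

In this section we prove Theorem \ref{thm:decide}. We use the composition rule for derived words \cite{Dur98}: if $v$ is a nonempty prefix of $u=D_w(x)$, then $w'=\Theta_{x,w}(v)w$ is a prefix of $x$, and
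\begin{equation}\label{eq:compose}
D_{w'}(x)=D_v(u),\qquad \Theta_{x,w'}=\Theta_{x,w}\circ\Theta_{u,v}.
\end{equation}

\begin{lemma}\label{lem:presentation}
A uniformly recurrent morphic word $x$ has a return presentation, and one can be computed. For every return presentation there are prefixes $w_0,w_1,\ldots$ of $x$, of increasing lengths, with $D_{w_l}(x)=u$ and $\Theta_{x,w_l}=\Theta\tau^l$. If $x$ is nonperiodic, then $\tau$ is primitive.
\end{lemma}

\begin{proof}
Starting from $x$, derive repeatedly with respect to the first letter. By \eqref{eq:compose} and Theorem \ref{thm:durand}, some derived word appears twice, and this gives a return presentation.

The procedure is effective. One can compute a primitive morphism whose fixed point $b$ has $x$ as a letter-to-letter image \cite{Dur13}. For a prefix $p$ of $b$ with image $w$, the word $D_w(x)$ is the image of $D_p(b)$ under a computable nonerasing morphism, and $D_p(b)$ is the fixed point of a computable primitive morphism \cite{Dur98}. Equality and periodicity of such words are decidable \cite{Dur12}.

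For the second assertion, put $w_0=w$ and $w_{l+1}=\Theta\tau^l(v)w_l$, and apply \eqref{eq:compose}. If $x$ is nonperiodic, the lengths of the return words to $w_l$ tend to infinity. So $|\tau^l(i)|\to\infty$ for each $i$. These words are factors of the uniformly recurrent word $u$, so they eventually contain every letter.
\end{proof}

Keep the notation of Theorem \ref{thm:decide}. For a finite word $p$, let $t(p)$ and $h(p)$ be the sums of the $t_i$ and of the $h_i$ over the letters of $p$. Suppose that condition (i) holds. Then $tM=\lambda^*t$ and $|\lambda^*|<1$. Every prefix of $u$ has the form $\tau(p')p$, where $p'j$ is a prefix of $u$ and $p$ is a proper prefix of $\tau(j)$. Hence the sets
\[
W_i=\{t(u_0\cdots u_{n-1}):u_n=i\}
\]
are bounded. Their closures are one-dimensional versions of the fractals of Rauzy \cite{Rau82}. Their closed convex hulls $J_i$ have lengths $\delta_i$ and satisfy
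\begin{equation}\label{eq:hull}
J_i=\operatorname{conv}\bigcup_{j}\ \bigcup_{p\,:\,pi\text{ is a prefix of }\tau(j)}\bigl(\lambda^*J_j+t(p)\bigr).
\end{equation}
The right-hand side is a contraction on tuples of compact intervals, so \eqref{eq:hull} has a unique solution. For each choice of the terms at which the minima and maxima are attained, it becomes a nonsingular linear system over $\Q(\lambda)$. Trying all the choices computes the $\delta_i$ exactly.

\begin{proof}[Proof of Theorem \ref{thm:decide}]
Suppose that (i) and (ii) hold. Since $\lambda$ is irrational, the positive integer vector $h$ is not an eigenvector of $M$. So the vectors $(h'_i,h_i)$ generate a lattice in $\Z^2$, whose index $\kappa$ is the greatest common divisor in (ii). Therefore the vectors $(t_i,-h_i)$ generate a lattice $\Lambda\subset\R\times\Z$ of covolume $\kappa$, and the $t_i$ generate a dense subgroup of $\R$. The group $K=(\R\times\Z)/\Lambda$ is a finite union of circles of total length $\kappa$, and the multiples of $\theta=(0,1)$ are dense in it.

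Since $x=\Theta\tau^k(u)$, each $n\in\N$ can be written as $n=h(p)+l$, where $pi$ is a prefix of $u$ and $0\leq l<h_i$. Then $x_n$ is the letter in position $l$ of $\Theta\tau^k(i)$, and
\[
n\theta=(t(p),l)\in J_i\times\{l\}\pmod\Lambda.
\]
By density, the images of the closed intervals $J_i\times\{l\}$ cover $K$. By (ii), their total length is that of $K$, so they overlap only at their endpoints. Only finitely many of the points $n\theta$ are endpoints. Hence $x$ differs from a rotation word in finitely many places. The indicator of a single integer $n_0$ is the generalised polynomial $\lfloor1-\{\sqrt2(n-n_0)\}\rfloor$, so $x$ is a bracket word.

Conversely, suppose that $x$ is a bracket word. By Theorem \ref{thm:main} and Lemma \ref{lem:rotation}, $x_n=F(n\theta)$ with $F$ reduced on $K=\T\times\Z/q\Z$ and $\theta=(\alpha,1)$. Apply Proposition \ref{prop:nec}(i) to the prefixes of Lemma \ref{lem:presentation}. We obtain $w_l$ and $w_{l+j}$ with $l\geq k$ and $j\geq1$, and a quadratic unit $\rho$. Put $\hat h=hM^{l-k}$, the vector of lengths of the return words to $w_l$, and let $\hat t=(t_i(w_l))_i$. The translations of $S_{w_{l+j}}$ are the entries of $\hat tM^j$, so
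\[
\hat tM^j=\rho\,\hat t,\qquad \hat t^{\,*}M^j=\rho^*\hat t^{\,*}.
\]
By \eqref{eq:transl}, $\hat t-\hat t^{\,*}=(\alpha-\alpha^*)\hat h$. So the plane $V$ spanned by $\hat t$ and $\hat t^{\,*}$ is invariant under $M^j$ and contains the positive vector $\hat h$. It therefore contains the left Perron eigenvector of $M$, which must be a multiple of $\hat t^{\,*}$ because $\rho<1$. Thus $\hat t^{\,*}M=\lambda\hat t^{\,*}$. It follows that $\lambda\in\Q(\alpha)$, that $\hat tM=\lambda^*\hat t$, and that $\lambda^j=\rho^*$. Hence $\lambda$ is a quadratic unit.

Right multiplication by $M$ is bijective on $V$ and on the image of $M^k$. That image contains both $V$ and $h$. Since $hM^{l-k}\in V$, we get $h\in V$. This proves (i), and shows that $t$ is a nonzero multiple of $\hat t$.

Let $\hat\delta_i$ be the length of the $i$th interval of $S_{w_l}$. The forward orbit of $0$ under $S_{w_l}$ is dense and has itinerary $u$, so $\hat\delta_i$ is the number $\delta_i$ computed with $\hat t$ in place of $t$. For $e\in V\setminus\R\hat t$ consider the identity
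\begin{equation}\label{eq:area}
\Bigl|\sum_ie_i\hat\delta_i\Bigr|=\text{the covolume of the lattice generated by the vectors }(\hat t_i,e_i).
\end{equation}
It holds for $e=\hat h$. Indeed, the left side is then the total length $q$ of $K$. Since the $\hat t_i$ generate $G$, the lattice is $\{(s,n):n\in q\Z,\ s\in n\alpha+\Z\}$, which has covolume $q$. Both sides of \eqref{eq:area} are homogeneous in $e$. Both are unchanged when a multiple of $\hat t$ is added to $e$; for the left side this is because $S_{w_l}$ is a bijection of an interval, so that $\sum_i\hat t_i\hat\delta_i=0$. Hence \eqref{eq:area} holds for $e=h$. Replacing $\hat t$ by $t$ multiplies both sides by the same factor, and gives (ii).

Periodic words are bracket words, and periodicity is decidable. For a nonperiodic word, Lemma \ref{lem:presentation} and \eqref{eq:hull} allow us to compute all the quantities in (i) and (ii) exactly. This proves the last assertion.
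\end{proof}

\end{document}
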